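\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Oh}{\hat{\mathcal O}}
\newcommand{\Df}{{\mathcal D}_{f}}
\newcommand{\dx}{\partial_{x}}
\newcommand{\diff}[1]{{\rm Diff}_{#1}(\C^{n+1},0)}
\newcommand{\diffh}[1]{\widehat{\rm Diff}_{#1}(\C^{n+1},0)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cf}{Cf}
\DeclareMathOperator{\cod}{cod}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\begin{document}

\title[Formal moduli of up-diffeomorphisms]
{The formal moduli of unipotent parameterized diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
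\thanks{MSC-class: 37F75, 32S65, 32A05, 13D07}
\maketitle

\section*{Abstract}
We compute the formal invariants of unipotent parameterized diffeomorphisms of
$(\C^{n+1},0)$ that are not detected by residues. Rib\'on showed that they take values in a
vector space $Fr(f)/Sp(f)$ attached to the equation $f$ of the fixed points set. We identify this
space with $\Ext^{2}_{R}(R/I,R)$, where $I$ is an explicit ideal in the ring $R$ of functions of the
parameters. For two parameters its dimension is the colength of $I$. Generically none of these
invariants is lost when arbitrary formal conjugations are allowed. Thus residues suffice for the
formal classification exactly when $I$ does not have height two. We also prove that the change of
parameters in a formal conjugation can always be chosen convergent if and only if $n \leq 1$. This
corrects a statement of Rib\'on.

\section{Introduction}
We determine the non-residual part of the formal moduli of unipotent parameterized
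diffeomorphisms. Let $(x,y)=(x,y_{1},\hdots,y_{n})$ be coordinates in $\C^{n+1}$, and put
$\Oc=\C\{x,y\}$, $R=\C\{y\}$ and $\dx=\partial/\partial x$. Inside the group $\diff{}$ of germs of
biholomorphism we consider
\[ \diff{p}=\{ \varphi : y \circ \varphi = y \}, \qquad
\diff{up}=\{ \varphi \in \diff{p} : \dx(x \circ \varphi)(0)=1 \}. \]
The elements of the second group are called up-diffeomorphisms. A hat denotes formal completion.

In one variable a tangent to the identity germ is formally determined by its order and its
residue. Families with $\varphi_{|y=0} \neq Id$ are governed by Kostov's normal form for vector
fields \cite{Kostov}, whose uniqueness is studied by Rousseau and Teyssier \cite{RT} and by
Klime\v{s} and Rousseau \cite{KR}. The general case is the subject of Rib\'on's paper \cite{Rib}.
Let us recall its main result.

An irreducible $q \in \Oc$ is {\it fibered} if it divides $\dx q$, that is, if $q=0$ is a union of
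orbits of $\dx$. Fix $0 \neq f \in \Oc$ with $f(0)=\dx f(0)=0$. Up to a unit we have
\[ f = f_{F} f_{N}, \qquad f_{F} \in R, \qquad f_{N}=f_{1}^{l_{1}} \cdots f_{p}^{l_{p}}, \]
where $f_{1},\hdots,f_{p}$ are the distinct non-fibered irreducible factors. We put
\[ g = f_{1} \cdots f_{p}, \qquad h = f_{N}/g . \]
Let $\Df$ be the set of up-diffeomorphisms $\varphi$ such that $x \circ \varphi - x$ generates the
ideal $(f)$. A transformation $\sigma \in \diffh{p}$ is {\it special} if $x \circ \sigma - x \in (g)$.

The form dual to the logarithm of $\varphi \in \Df$ has a residue along each hypersurface $f_{j}=0$.
These are the {\it residue functions} of $\varphi$. We write $\Df(\varphi)$ for the set of elements of
$\Df$ having the same residue functions as $\varphi$. Let $Fr(f)$ be the $R$-module of forms
$A\,dx/f$, $A \in \Oc$, all of whose residues vanish. Let $Sp(f)$ be the submodule of forms
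$\dx(\beta g/f)\,dx$ with $\beta \in \Oc$. Rib\'on proves that the classes of special conjugation in
$\Df(\varphi)$ are separated by an invariant with values in $Fr(f)/Sp(f)$
\cite[Theorem 1.1]{Rib}.

This quotient is only partially described in \cite{Rib}. It is shown to vanish if the {\it evil set}
$S(f)$, the union of the orbits of $\dx$ contained in $h=0$, has codimension at least $3$ (we set
$\cod \emptyset=\infty$). It is shown to be finite dimensional if $n=2$, and it is computed for
$f=(y_{2}-xy_{1})^{2}$. We compute it for every $f$. Define
\[ I(f) = (h_{0},h_{1},h_{2},\hdots) \subset R, \qquad {\rm where} \quad
h=\sum_{k \geq 0} h_{k}(y) x^{k}. \]
In the language of bifurcation theory $I(f)$ is the Bautin ideal of $h$. The evil set is the product
of the $x$-axis and the zero set of $I(f)$.

\begin{teo}
\label{teo:ext}
There is an isomorphism of $R$-modules
\[ Fr(f)/Sp(f) \simeq \Ext^{2}_{R}(R/I(f),R). \]
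This module vanishes if and only if $\cod S(f) \geq 3$. For $n=2$ we have
\[ \dim_{\C} Fr(f)/Sp(f) = \dim_{\C} R/I(f). \]
For $n \geq 3$ the space $Fr(f)/Sp(f)$ is either zero or infinite dimensional.
\end{teo}

The isomorphism is explicit (theorem \ref{teo:theta}). For instance $f=(y_{2}-xy_{1})^{l}$ carries
exactly $l(l-1)/2$ non-residual invariants in $\C^{3}$.

Next we remove the restriction to special conjugations. If the parameters are kept fixed, the
difference is a finite cyclic group.

\begin{pro}
\label{pro:cyc}
There exist $m \geq 1$ and $\tau \in \diff{p}$, depending only on $f$, such that
$\varphi_{1},\varphi_{2} \in \Df$ are conjugated in $\diffh{p}$ if and only if
$\tau^{j} \circ \varphi_{1} \circ \tau^{-j}$ and $\varphi_{2}$ are conjugated by a special
transformation for some $0 \leq j <m$.
\end{pro}

Changes of parameters can destroy non-residual invariants. The vector fields
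$c\,(y_{2}-xy_{1})^{2} \dx$, $c \in \C^{*}$, have no residues and lie in different special classes, but they are
conjugated by homotheties in $y$. Generically this does not happen.

\begin{teo}
\label{teo:rig}
Suppose $f_{N}(x,0) \equiv 0$. For all $\varphi$ in a subset of $\Df$ that is dense in the Krull
topology, every element of $\diffh{}$ conjugating two elements of $\Df(\varphi)$ is special.
\end{teo}

The hypothesis holds whenever $S(f) \neq \emptyset$. We obtain a sharp criterion with no condition on
the conjugations.

\begin{teo}
\label{teo:main}
The following properties are equivalent:
\begin{enumerate}
\item $\cod S(f) \geq 3$.
\item Elements of $\Df$ with the same residue functions are always conjugated by a special
transformation.
\item Elements of $\Df$ with the same residue functions are always conjugated in $\diffh{}$.
\end{enumerate}
If $\cod S(f)=2$ and $\varphi$ is as in theorem \ref{teo:rig}, then the quotient of $\Df(\varphi)$ by
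arbitrary formal conjugation is the nonzero vector space $\Ext^{2}_{R}(R/I(f),R)$ with at most one
affine hyperplane removed.
\end{teo}

For an arbitrary pair of up-diffeomorphisms, corollary \ref{cor:gen} gives a criterion of formal
conjugacy. It involves a formal change of coordinates matching the fixed points sets; we do not
describe the orbits of such changes on $Fr(f)/Sp(f)$ for non-generic residues. Theorem 6.1 of
\cite{Rib} asserts that an analytic change of coordinates is always enough. Its proof applies Artin's
theorem to a system in which some unknowns are required to be independent of $x$. Approximation can
fail under such constraints, by an example of Gabrielov \cite{Gab} (see also \cite{ACHK}). We find the
values of $n$ for which the assertion is true.

\begin{teo}
\label{teo:conv}
\ 
\begin{enumerate}
\item Let $\varphi_{1} \in \Df$ and $\varphi_{2} \in \diff{up}$ be formally conjugated. Suppose
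$f_{N}(x,0) \not\equiv 0$, which is automatic for $n \leq 1$. Then they are conjugated by
$\hat{\sigma} \circ \sigma$, where $\sigma \in \diff{}$ and $\hat{\sigma}$ is special with respect to
$x \circ \varphi_{2}-x$.
\item For every $n \geq 2$ there is a family $(\varphi_{s})_{s \in [0,1]}$ of pairwise formally
conjugated up-diffeomorphisms with convergent logarithms such that, for $s \neq t$, every formal
conjugation between $\varphi_{s}$ and $\varphi_{t}$ acts on the parameters by a divergent
transformation.
\end{enumerate}
\end{teo}

Hence Proposition 1.2, Theorem 6.1 and Proposition 6.1 of \cite{Rib} fail for $n \geq 2$ (the numbering
is that of the arXiv version). The case quoted in \cite{KR} satisfies the hypothesis of the first part
and is not affected. The second part is built on Gabrielov's series, which Shiota \cite{Shi} used in a
similar spirit for the left-right equivalence of maps. Our proofs do not rely on the results of
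\cite{Rib}; those we need are proved again in section \ref{sec:basic}, in a form that covers formal
data.

\section{Notations and definitions}
The symbol $(B,B_{0})$ stands for either of the pairs $(\Oc,R)$ and $(\Oh,\hat{R})$. These rings are
factorial and their ideals are closed in the Krull topology. We write ${\mathcal M}$ for the fraction
field of $B$, $B_{(q)}$ for the localization at an irreducible $q$, and $\hat{\mathfrak m}$ for the
maximal ideal of $\Oh$. The definitions of $Fr(f)$, $Sp(f)$ and $I(f)$ make sense over $B$. A hat
distinguishes the formal versions when necessary.

We use Artin's theorem \cite{Artin} in its usual form: a formal solution of a finite system of
convergent equations agrees to any prescribed order with a convergent solution. It implies that
irreducible elements of $\Oc$ stay irreducible in $\Oh$. Together with faithful flatness, this shows that
$f_{F}$, $f_{N}$, $g$ and $h$ are the same in both rings.

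All differential forms are relative to the parameters. They are written $w\,dx$ with
$w \in {\mathcal M}$, and $d\alpha=(\dx \alpha)\,dx$. A diffeomorphism $\rho$ is {\it fibered} if
$\rho(x,y)=(\rho_{0}(x,y),\psi(y))$. We call $\psi$ its {\it action on the parameters}, and we put
$\rho^{*}a=a \circ \rho$ and $\rho^{*}(w\,dx)=(w \circ \rho)\,(\dx \rho_{0})\,dx$. The operator $\rho^{*}$
commutes with $d$. It preserves the classes of fibered and of non-fibered irreducible series. We say that
$\rho$ conjugates $\varphi_{1}$ and $\varphi_{2}$ if $\rho \circ \varphi_{1}=\varphi_{2} \circ \rho$.

If $\sigma$ is special then $f_{j} \circ \sigma$ is an irreducible element of $(f_{j})$. Hence $\sigma$
preserves every ideal $(f_{j})$ and the ideal $(f)$. The special transformations are the elements of
$\diffh{p}$ inducing the identity on $\Oh/(g)$; they form a group ${\mathcal S}_{f}$.

\section{Basic properties of the dual form}
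\label{sec:basic}
\subsection{Coefficients and residues}
For $a=\sum a_{k}(y)x^{k} \in B$ let $\Cf(a)$ be the ideal of $B_{0}$ generated by the $a_{k}$. Thus
$I(f)=\Cf(h)$.

\begin{lem}
\label{lem:cf}
The ideal $\Cf(a)B$ is the smallest $\dx$-invariant ideal containing $a$. For an ideal $J$ of $B_{0}$
we have $a \in JB$ if and only if $\Cf(a) \subset J$.
\end{lem}
\begin{proof}
The ideal $\Cf(a)B$ is invariant, and it contains $a$ because it is closed. Any invariant ideal
containing $a$ contains
$k!\,a_{k}=\sum_{i \geq 0} (-x)^{i} \dx^{k+i}a/i!$, again because it is closed. Finally, if $a \in JB$ then
expanding in $x$ shows that $a_{k} \in J$ for all $k$.
\end{proof}

If $q$ is fibered then $(q)=\Cf(q)B$, so $(q)$ is generated by one of the coefficients of $q$. Thus fibered
factors can be chosen in $B_{0}$. If $q$ is non-fibered and $\alpha \in {\mathcal M}$ has order $k \neq 0$
along $q$, then $\dx \alpha$ has order exactly $k-1$. In particular $(q) \cap B_{0}=0$. It follows that coprime elements
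of $B_{0}$ are coprime in $B$. Since $h$ has no fibered factor, $I(f)$ is either the unit ideal or an ideal of
height at least $2$.

\begin{lem}
\label{lem:res}
Let $q$ be irreducible and non-fibered. A form $\omega$ with a pole of order at most $l \geq 1$ along $q$
can be written as
\[ \omega = d \alpha + c \, \frac{dq}{q} + e\,dx, \qquad c,e \in B_{(q)}, \quad q^{l-1}\alpha \in B_{(q)}. \]
The class of $c$ in the fraction field of $B/(q)$ depends only on $\omega$ and $(q)$.
\end{lem}
\begin{proof}
The series $\dx q$ is a unit of $B_{(q)}$. So a pole of order $k \geq 2$ can be lowered by subtracting some
$d(b/q^{k-1})$ with $b \in B_{(q)}$, and existence follows. If $\omega=0$ then $\alpha$ has no pole, since otherwise
$d\alpha$ has a pole of order at least $2$. Hence $c \in qB_{(q)}$. Multiplying $q$ by a unit only changes $e$.
\end{proof}

This class is the residue $\Res_{q} \omega$. For convergent data it is the usual residue at the general point of
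$q=0$. It is $B_{0}$-linear and vanishes on exact forms. For fibered $\rho$ the lemma gives
\begin{equation}
\label{equ:res}
\Res_{q \circ \rho} \rho^{*}\omega = \rho^{*} \Res_{q} \omega .
\end{equation}

\subsection{The logarithm modulo the square of the fixed points ideal}
An up-diffeomorphism $\varphi \neq Id$ is the exponential of a unique nilpotent formal vector field, namely
$\log \varphi=\sum_{k \geq 1} (-1)^{k-1}(\varphi^{*}-1)^{k}/k$. This field annihilates $y$. Put
$\Delta = x \circ \varphi - x$ and $L(t)=t^{-1}\log(1+t)$, and define
\[ \Omega_{\varphi} = \frac{dx}{(\log \varphi)(x)}, \qquad
\omega_{\varphi} = \frac{dx}{\Delta \, L(\dx \Delta)} . \]
The first is the {\it dual form}. The second is convergent. It is known as the Buff form in one variable
\cite{PZ}; the series $L(\dx \Delta)$ also appears in \cite{Rib2}.

\begin{lem}
\label{lem:buff}
We have $(\log \varphi)(x) \equiv \Delta\, L(\dx \Delta)$ modulo $(\Delta^{2})$. In particular
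$(\log \varphi)(x)/\Delta$ is a unit and $\Omega_{\varphi}-\omega_{\varphi} \in \Oh\,dx$.
\end{lem}
\begin{proof}
Taylor's formula gives $(\varphi^{*}-1)(b\Delta) \equiv b \Delta\, \dx \Delta$ modulo $(\Delta^{2})$ for all
$b \in \Oh$. Thus $(\varphi^{*}-1)^{k}x \equiv \Delta (\dx \Delta)^{k-1}$, and it remains to sum over $k$.
\end{proof}

The residue functions of $\varphi \in \Df$ are $\Res_{f_{j}} \Omega_{\varphi}=\Res_{f_{j}} \omega_{\varphi}$.
For every unit $A \in \Oc$ the diffeomorphism $\exp((f/A)\dx)$ belongs to $\Df$ and has dual form $A\,dx/f$.

A formal $\rho$ conjugates $\varphi_{1}$ and $\varphi_{2}$ if and only if it conjugates their logarithms
$a_{1}\dx$ and $a_{2} \dx$. This means that $a_{1}\dx(y \circ \rho)=0$ and
$a_{1} \dx (x \circ \rho)=a_{2} \circ \rho$. Equivalently, $\rho$ is fibered and
$\rho^{*}\Omega_{\varphi_{2}}=\Omega_{\varphi_{1}}$.

\subsection{Special conjugations}
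The next result is Rib\'on's reduction to the homological equation \cite[Proposition 1.3]{Rib}. As there,
the proof uses the path method.

\begin{pro}
\label{pro:path}
Let $\Omega_{i}=A_{i}\,dx/f$, where $A_{1},A_{2}$ are units of $B$. There is a special $\sigma$ with
components in $B$ such that $\sigma^{*}\Omega_{2}=\Omega_{1}$ if and only if
$\Omega_{2}-\Omega_{1} \in d((g/f)B)$.
\end{pro}
\begin{proof}
Suppose $\Omega_{2}-\Omega_{1}=d(\beta g/f)$. We can assume $(\beta g)(0)=0$: if $p=0$ then $f \in B_{0}$,
and we replace $\beta$ with $\beta-\beta(0)$. Put $A^{z}=A_{1}+z(A_{2}-A_{1})$ and $\Omega^{z}=A^{z}dx/f$. Choose
a path from $0$ to $1$ in $\C$ along which $A^{z}(0) \neq 0$. The vector field $Z_{z}=-(\beta g/A^{z})\dx$ vanishes
at the origin. Hence its flow $\sigma_{z}$, with $\sigma_{0}=Id$, is defined along the whole path; in the
formal case it is obtained by solving a linear differential equation on each space of jets. The flow is
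special since $Z_{z}(B) \subset (g)$. The Lie derivative of $\Omega^{z}$ with respect to $Z_{z}$ is
$-d(\beta g/f)=-\partial \Omega^{z}/\partial z$. Thus $\sigma_{z}^{*}\Omega^{z}$ is constant and
$\sigma_{1}^{*}\Omega_{2}=\Omega_{1}$.

Conversely let $\sigma=(x+gb,y)$ and put $\sigma_{z}=(x+zgb,y)$. Choose a path from $0$ to $1$ avoiding the value of $z$,
if any, for which $\sigma_{z}$ is not invertible. Along this path $\sigma_{z}$ is special, so
$f \circ \sigma_{z}=U_{z}f$ for a unit $U_{z}$ depending holomorphically on $z$. We have
\[ \frac{\partial}{\partial z}\, \sigma_{z}^{*} \Omega_{2} =
d \left( \frac{g}{f} \cdot \frac{b \, (A_{2} \circ \sigma_{z})}{U_{z}} \right). \]
Integration along the path shows that $\sigma^{*}\Omega_{2}-\Omega_{2} \in d((g/f)B)$.
\end{proof}

Note that $f_{F}^{-1}B\,dx=d(f_{F}^{-1}B) \subset d((g/f)B)$. By lemma \ref{lem:buff}, every
$\varphi \in \Df$ is therefore conjugated by a special transformation to the up-diffeomorphism with dual form
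$\omega_{\varphi}$. The latter has convergent logarithm.

\section{Formal classification}
\subsection{The homological equation}
In this subsection we work over $(B,B_{0})$. Multiplication by $f_{F}$ maps $Fr(f)$ onto $Fr(f_{N})$ and
$Sp(f)$ onto $Sp(f_{N})$. So we can suppose $f=f_{N}$, and then $Sp(f)=d(h^{-1}B)$. We abbreviate $I=I(f)$.
The key step is the following.

\begin{pro}
\label{pro:ann}
We have $I \cdot Fr(f) \subset Sp(f)$.
\end{pro}
\begin{proof}
Consider the module of polar parts ${\mathcal P}=\bigoplus_{(q)} {\mathcal M}/B_{(q)}$, the sum running over all
prime ideals of height one. The natural map $\pi:{\mathcal M} \to {\mathcal P}$ has kernel $B$. The operator $\dx$
preserves each $B_{(q)}$. Hence it acts on ${\mathcal P}$ and on ${\mathcal P}/\pi({\mathcal M})$, and it satisfies
the Leibniz rule.

Let $w\,dx \in Fr(f)$. By lemma \ref{lem:res} there exists $\alpha_{j} \in {\mathcal M}$ such that $w-\dx \alpha_{j}$
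and $h \alpha_{j}$ belong to $B_{(f_{j})}$, for $1 \leq j \leq p$. Let $\alpha \in {\mathcal P}$ have component
$\alpha_{j}$ at $(f_{j})$ and $0$ elsewhere. Then
\[ \dx \alpha = \pi(w), \qquad h \alpha=0 . \]
The class of $\alpha$ in ${\mathcal P}/\pi({\mathcal M})$ is killed by $\dx$. So its annihilator in $B$ is a
$\dx$-invariant ideal. This ideal contains $h$, and then it contains $I$ by lemma \ref{lem:cf}.

Given $r \in I$ we thus have $r\alpha=\pi(\gamma)$ for some $\gamma \in {\mathcal M}$. Since $\pi(h\gamma)=0$ we get
$\gamma \in h^{-1}B$. Moreover $\pi(rw-\dx \gamma)=r\,\dx \alpha - \dx(r\alpha)=0$. Hence
$rw-\dx \gamma \in B=\dx B$, and $rw\,dx \in d(h^{-1}B)$.
\end{proof}

If $I=B_{0}$ we deduce $Fr(f)=Sp(f)$, and we let $\Theta$ be the zero map. Otherwise $I$ has height at least $2$,
and we fix coprime nonzero elements $a,b \in I$. They form a regular sequence. For $\omega \in Fr(f)$,
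proposition \ref{pro:ann} provides $\beta_{1},\beta_{2} \in B$ with
\[ a \omega = d(\beta_{1}/h), \qquad b \omega = d(\beta_{2}/h). \]
An element of $h^{-1}B$ killed by $\dx$ has no pole along the $f_{j}$, so it lies in $B_{0}$. Therefore
\[ c = (b \beta_{1} - a \beta_{2})/h \]
belongs to $B_{0}$, and $\beta_{1},\beta_{2}$ are unique modulo $hB_{0}$. We define $\Theta(\omega)$ as the class of
$c$ in $B_{0}/(a,b)$. This is an algebraic counterpart of the \v{C}ech class $\delta^{0}$ used in \cite{Rib}.

\begin{teo}
\label{teo:theta}
If $I \neq B_{0}$, the map $\Theta$ induces an isomorphism of $B_{0}$-modules
\[ Fr(f)/Sp(f) \longrightarrow ((a,b):I)/(a,b). \]
\end{teo}
\begin{proof}
The map is $B_{0}$-linear. Since $ch \in (a,b)B$, lemma \ref{lem:cf} gives $cI \subset (a,b)$.

If $\omega=d(\beta/h)$ we can take $\beta_{1}=a\beta$ and $\beta_{2}=b\beta$, so $\Theta(\omega)=0$. Conversely
suppose $\Theta(\omega)=0$. Modifying $\beta_{1}$ and $\beta_{2}$ by elements of $hB_{0}$, we can assume
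$b\beta_{1}=a\beta_{2}$. As $a$ and $b$ are coprime in $B$ we obtain $\beta_{1}=a\beta$ with $\beta \in B$. Thus
$\omega=d(\beta/h)$.

Finally let $c \in B_{0}$ satisfy $cI \subset (a,b)$. By lemma \ref{lem:cf} we have $ch=b\beta_{1}-a\beta_{2}$ for some
$\beta_{1},\beta_{2} \in B$. Write $d(\beta_{i}/h)=A_{i}\,dx/f$ with $A_{i} \in B$. The equality $dc=0$ gives
$bA_{1}=aA_{2}$. Hence $A_{1}=aA$ and $A_{2}=bA$ for some $A \in B$. Put $\omega=A\,dx/f$. The form $a\omega$ is exact and
$a \notin (f_{j})$ for all $j$, so the residues of $\omega$ vanish. By construction $\Theta(\omega)$ is the class of $c$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:ext}]
Everything is clear if $I=R$. Otherwise, since $a,b$ is a regular sequence in $I$, we have
\[ ((a,b):I)/(a,b) = \Hom_{R}(R/I,R/(a,b)) \simeq \Ext^{2}_{R}(R/I,R) \]
by \cite[Lemma 1.2.4]{BH}. The least $i$ with $\Ext^{i}_{R}(R/I,R) \neq 0$ is the grade of $I$. As $R$ is regular,
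the grade equals the height of $I$, which is $\cod S(f)$. This proves the vanishing criterion.

Let ${\mathfrak p} \supset I$ be a prime of height $2$. The ring $R_{\mathfrak p}/(a,b)$ is artinian and Gorenstein, so
duality with respect to it preserves lengths \cite[Section 3.2]{BH}. Hence $(Fr(f)/Sp(f))_{\mathfrak p}$ has the
same length as $(R/I)_{\mathfrak p}$. For $n=2$ this is the dimension formula. For $n \geq 3$ it shows that the support
contains a non-maximal prime, so the module is not finite dimensional.
\end{proof}

\begin{rem}
Every proper ideal $J=(a_{0},\hdots,a_{k})$ of $R$ of height at least $2$ occurs as $I(f)$. It suffices to take for $f$ the product of
$\sum a_{i}x^{i}$ and its distinct irreducible factors. In particular all finite dimensions occur for $n=2$.
\end{rem}

\subsection{Theorems of formal conjugation}
For general $f$ we write $\Theta(\omega)$ instead of $\Theta(f_{F}\,\omega)$. We use the same $a,b \in R$ in the convergent and
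in the formal case. The two maps $\Theta$ are then compatible, and $(a,b)\hat{R} \cap R=(a,b)$. Consequently
\begin{equation}
\label{equ:flat}
Fr(f) \cap \widehat{Sp}(f)=Sp(f).
\end{equation}

\begin{teo}
\label{teo:spe}
Two elements $\varphi_{1},\varphi_{2}$ of $\Df$ are conjugated by a special transformation if and only if they have the same
residue functions and $\Theta(\omega_{\varphi_{1}}-\omega_{\varphi_{2}})=0$. For each $\varphi \in \Df$, the map
$\varphi' \mapsto \Theta(\omega_{\varphi'}-\omega_{\varphi})$ identifies the set of special classes in $\Df(\varphi)$ with
$\Ext^{2}_{R}(R/I(f),R)$ or with the complement of an affine hyperplane in it.
\end{teo}
\begin{proof}
By proposition \ref{pro:path} and lemma \ref{lem:buff}, a special conjugation exists if and only if
$\omega_{\varphi_{1}}-\omega_{\varphi_{2}} \in \widehat{Sp}(f)$. Now (\ref{equ:flat}) and theorem \ref{teo:theta} give the
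first claim.

For the image we argue as in \cite{Rib}. Write $\omega_{\varphi}=A_{\varphi}\,dx/f$. A class in $Fr(f)/Sp(f)$ is attained if and only if it
has a representative $A\,dx/f$ with $A(0) \neq -A_{\varphi}(0)$; in that case it is attained by
$\exp((f/(A_{\varphi}+A))\dx)$. If the linear form $A\,dx/f \mapsto A(0)$ is nonzero on $Sp(f)$, every class has such a
representative. Otherwise this linear form descends to the quotient. The omitted classes are then those where it equals
$-A_{\varphi}(0) \neq 0$, and they form an affine hyperplane or the empty set.
\end{proof}

Theorem \ref{teo:theta} also holds over $\Oh$. So it applies after any formal change of coordinates.

\begin{cor}
\label{cor:gen}
Let $\varphi_{1} \in \Df$ and $Id \neq \varphi_{2} \in \diff{up}$. They are formally conjugated if and only if there exists a
fibered $\rho \in \diffh{}$ such that
\begin{itemize}
\item $(x \circ \varphi_{2}-x) \circ \rho$ generates the ideal $(f)$ of $\Oh$;
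\item $\rho^{*}$ maps the residue functions of $\varphi_{2}$ to those of $\varphi_{1}$;
\item $\Theta(\rho^{*}\omega_{\varphi_{2}}-\omega_{\varphi_{1}})=0$.
\end{itemize}
The last condition is superfluous if $\cod S(f) \geq 3$.
\end{cor}
\begin{proof}
By (\ref{equ:res}), lemma \ref{lem:buff} and theorem \ref{teo:theta}, the conditions say that
$\rho^{*}\Omega_{\varphi_{2}}$ is a unit times $dx/f$ and that
$\rho^{*}\Omega_{\varphi_{2}}-\Omega_{\varphi_{1}} \in \widehat{Sp}(f)$. A conjugation has these properties. Conversely, if $\rho$
has them then proposition \ref{pro:path} provides a special $\sigma$ such that $\rho \circ \sigma$ is a conjugation.
If $\cod S(f) \geq 3$ then the target of $\Theta$ vanishes over $R$, and hence over $\hat{R}$ by flatness.
\end{proof}

\subsubsection{The example $f=(y_{2}-xy_{1})^{l}$}
Let $n=2$, $l \geq 2$ and $q=y_{2}-xy_{1}$. We have $h=q^{l-1}$ and $I(f)=(y_{1},y_{2})^{l-1}$, so
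$\dim_{\C} Fr(f)/Sp(f)=l(l-1)/2$. We claim that a basis is given by the forms
\[ x^{j}\,dx/q^{k}, \qquad 2 \leq k \leq l, \quad 0 \leq j \leq k-2 . \]
On a general fiber each of them is a rational form with a single pole on the Riemann sphere. So it has no residue. Let
$\alpha_{1}$ and $\alpha_{2}$ be its primitives vanishing at $x=\infty$ and at $x=0$. Then
$y_{1}^{j+1}q^{k-1}\alpha_{1}$ and $y_{2}^{k-j-1}q^{k-1}\alpha_{2}$ are polynomials. Euler's beta integral shows that
$\alpha_{1}-\alpha_{2}$ is a nonzero multiple of $y_{1}^{-j-1}y_{2}^{j+1-k}$. With $a=y_{1}^{l-1}$ and $b=y_{2}^{l-1}$, the value
of $\Theta$ is $ab(\alpha_{1}-\alpha_{2})$, a nonzero multiple of $y_{1}^{l-j-2}y_{2}^{l-k+j}$. These $l(l-1)/2$ monomials are
distinct and do not belong to $(a,b)$. This proves the claim.

\section{Non-special conjugations}
\subsection{Conjugations fixing the parameters}
Let $G_{f}$ be the group of elements of $\diffh{p}$ preserving the ideal $(f)$. It acts on $\Oh/(g)$, and the kernel of the
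action is ${\mathcal S}_{f}$.

\begin{lem}
\label{lem:fin}
The group $G_{f}/{\mathcal S}_{f}$ is finite and cyclic. Every $\rho \in G_{f}$ with $\dx(x \circ \rho)(0)=1$ is special.
\end{lem}
\begin{proof}
The action of $\rho \in G_{f}$ on $\Oh/(g)$ is determined by the classes of $x \circ \rho$ in the complete local domains
$M_{j}=\Oh/(f_{j})$. The class $\zeta$ of $x \circ \rho$ in $M_{j}$ lies in the maximal ideal and satisfies $g(\zeta,y)=0$. The series
$g(T,y) \in M_{j}[[T]]$ is nonzero since $\hat{R}$ embeds in $M_{j}$. Each such root $\zeta$ gives a prime ideal $(T-\zeta)$ of height
one containing $g(T,y)$, and different roots give different ideals. These ideals are minimal over $(g(T,y))$ in a noetherian domain, so there
are finitely many. Hence $G_{f}/{\mathcal S}_{f}$ is finite.

If $\dx(x \circ \rho)(0)=1$, the action of $\rho$ on $\Oh/((g)+\hat{\mathfrak m}^{k})$ is unipotent and of finite order. So it is
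trivial for all $k$, and $\rho$ is special.

If $g$ is a unit or $\dx g(0) \neq 0$, then $\Oh/(g)$ is $0$ or $\hat{R}$, and $G_{f}={\mathcal S}_{f}$. In the remaining case
$g(0)=\dx g(0)=0$. Then ${\mathcal S}_{f}$ is exactly the kernel of the character $\rho \mapsto \dx(x \circ \rho)(0)$. Thus the
quotient is a finite subgroup of $\C^{*}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:cyc}]
Let $\hat{\tau}$ represent a generator of $G_{f}/{\mathcal S}_{f}$, and let $m$ be the order of this group. Apply Artin's theorem to the
equation $f(T,y)=v f(x,y)$ in the unknowns $T(x,y)$ and $v(x,y)$. We obtain $\tau \in G_{f} \cap \diff{p}$ with the same linear part as
$\hat{\tau}$. By lemma \ref{lem:fin} both have the same class. Now every conjugation in $\diffh{p}$ between elements of $\Df$ belongs to
$G_{f}$. Hence it is of the form $\sigma \circ \tau^{j}$ with $\sigma$ special and $0 \leq j<m$. The converse is obvious.
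\end{proof}

\subsection{Generic rigidity}
In this subsection $f_{N}(x,0) \equiv 0$. We number the factors so that $f_{1}(x,0) \equiv 0$. Let $K$ and $\kappa_{j}$ be the fraction
fields of $\hat{R}$ and $\Oh/(f_{j})$. Each $\kappa_{j}$ is an extension of $K$.

\begin{lem}
\label{lem:inf}
For every $k \geq 0$ the image of $\hat{\mathfrak m}^{k}$ in $\kappa_{1}$ spans an infinite dimensional $K$-vector space.
\end{lem}
\begin{proof}
We use the dimension inequality \cite[Theorem 15.5]{Mat}. It implies that if $E \subset E'$ are domains, $E$ is noetherian and $P$ is a prime
of $E'$ lying over ${\mathfrak p}$, then the transcendence degree of the residue field of $P$ over that of ${\mathfrak p}$ is at most
${\rm ht}\,{\mathfrak p}+{\rm tr.deg}_{E} E'$. Take $E=\hat{R}$, $E'=\Oh/(f_{1})$ and $P=(y_{1},\hdots,y_{n})E'$. Since
$f_{1}(x,0) \equiv 0$, the residue fields are $\C$ and $\C((x))$. The second has infinite transcendence degree over the first. So $E'$ contains an
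element $\zeta$ transcendental over $K$. The elements $y_{1}^{k}\zeta^{i}$, $i \geq 0$, are linearly independent over $K$.
\end{proof}

\begin{defi}
Let $\varphi \in \Df$ and $\Omega_{\varphi}=A\,dx/f$. We say that $\varphi$ is generic if there exist $k \geq 1$ and a subfield
$\Bbbk \subset \C$ with the following properties. The field $\Bbbk$ contains the Taylor coefficients of $f,f_{1},\hdots,f_{p}$ and those of $A$
of degree less than $k$. The remaining coefficients of $A$ are algebraically independent over $\Bbbk$.
\end{defi}

Generic elements are dense in the Krull topology. Indeed, given $\varphi_{0} \in \Df$ and $k$, keep the coefficients of degree less than $k$ in the
numerator of $\Omega_{\varphi_{0}}$. Together with those of $f,f_{1},\hdots,f_{p}$ they generate a countable field $\Bbbk$. Choose the other coefficients in the
unit disc, algebraically independent over $\Bbbk$. The resulting unit $A$ converges, and $\exp((f/A)\dx)$ is generic and has the same $k$-jet as
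$\varphi_{0}$.

\begin{proof}[Proof of theorem \ref{teo:rig}]
Let $\varphi$ be generic, with $A$, $k$ and $\Bbbk$ as in the definition. Put $r_{j}=\Res_{f_{j}} \Omega_{\varphi} \in \kappa_{j}$. Suppose that $\rho$
conjugates two elements of $\Df(\varphi)$. Then $\rho$ is fibered and preserves $(f)$, so it permutes the ideals $(f_{1}),\hdots,(f_{p})$. Let $j$ be
the index such that $(f_{j} \circ \rho)=(f_{1})$. By (\ref{equ:res}), the isomorphism $\rho^{*}:\kappa_{j} \to \kappa_{1}$ satisfies
$\rho^{*}r_{j}=r_{1}$. We are going to differentiate this equality with respect to the coefficients of $A$.

For $1 \leq i \leq n$, the derivation $\partial_{y_{i}}-(\partial_{y_{i}}f_{1}/\dx f_{1})\dx$ of $\Oh_{(f_{1})}$ annihilates $f_{1}$. It induces a
derivation $\delta_{i}$ of $\kappa_{1}$. Define the finite dimensional $K$-vector space
\[ W = K \delta_{1}r_{1} + \cdots + K \delta_{n} r_{1} \subset \kappa_{1}. \]

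Fix $C \in \hat{\mathfrak m}^{k}$. In characteristic zero a derivation can be prescribed freely on algebraically independent elements, and it extends
to any larger field. Hence there is a derivation $\nabla$ of the field $\C$, vanishing on $\Bbbk$, whose coefficientwise action on $\Oh$ satisfies
\[ \nabla A = C \, (f/f_{1})\, \dx f_{1}. \]
This action is a derivation of $\Oh$. It commutes with $\dx$, preserves $\hat{R}$ and annihilates $f,f_{1},\hdots,f_{p}$. So it acts on each
$\kappa_{i}$, and it commutes with taking residues by lemma \ref{lem:res}. Since $\nabla \Omega_{\varphi}=C\,df_{1}/f_{1}$, we get
\[ \nabla r_{1}=C, \qquad \nabla r_{i}=0 \quad {\rm for} \ i \neq 1. \]

Consider $\xi=\nabla-\rho^{*} \circ \nabla \circ (\rho^{*})^{-1}$. This derivation of $\Oh$ vanishes on $\C$, so it is a formal vector field. It preserves
$\hat{R}$ and $(f_{1})$. Thus $\xi=b_{0}(x,y)\dx+\sum_{i=1}^{n} b_{i}(y)\partial_{y_{i}}$, and the condition $\xi(f_{1}) \in (f_{1})$ shows that
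$\xi$ induces $\sum_{i=1}^{n} b_{i}\delta_{i}$ on $\kappa_{1}$. Therefore
\[ \nabla r_{1} - \rho^{*} \nabla r_{j} = \xi(r_{1}) \in W. \]
The space $W$ does not depend on $C$. If $j \neq 1$, we obtain $C \in W$ for all $C \in \hat{\mathfrak m}^{k}$, contradicting lemma \ref{lem:inf}.
So $j=1$ and
\[ C-\rho^{*}C \in W \qquad {\rm for \ all} \ C \in \hat{\mathfrak m}^{k}. \]
For any $b \in \Oh$ we deduce, in $\kappa_{1}$,
\[ (b-\rho^{*}b)\,C = \bigl(bC-\rho^{*}(bC)\bigr) - (\rho^{*}b)(C-\rho^{*}C) \in W+(\rho^{*}b)W . \]
The space on the right is finite dimensional and independent of $C$. By lemma \ref{lem:inf} this forces $b-\rho^{*}b=0$ in $\kappa_{1}$.

Taking $b=y_{i}$ we get $y_{i} \circ \rho-y_{i} \in (f_{1}) \cap \hat{R}=0$. Thus $\rho \in G_{f}$. Taking $b=x$ we get
$x \circ \rho-x \in (f_{1})$, so $\rho$ is the identity on $y=0$. Lemma \ref{lem:fin} implies that $\rho$ is special.
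\end{proof}

\begin{proof}[Proof of theorem \ref{teo:main}]
Theorems \ref{teo:ext} and \ref{teo:spe} give $(1) \Rightarrow (2)$, and $(2) \Rightarrow (3)$ is trivial. Suppose that (1) fails, that is,
$\cod S(f)=2$. Then $I(f) \neq R$, so $h(x,0) \equiv 0$ and theorem \ref{teo:rig} applies. For $\varphi$ as in that theorem, the formal classes and the
special classes in $\Df(\varphi)$ coincide. Theorem \ref{teo:spe} yields the stated description of the quotient. The quotient is infinite because
$\Ext^{2}_{R}(R/I(f),R) \neq 0$. Hence (3) fails.
\end{proof}

\section{Convergent and divergent actions}
\subsection{The case $f_{N}(x,0) \not\equiv 0$}
Here Weierstrass division turns the conjugacy problem into a system whose unknowns depend on $y$ alone.

\begin{pro}
\label{pro:an}
Let $\varphi_{i}=\exp(a_{i}\dx)$, $i=1,2$, be formally conjugated up-diffeomorphisms with $a_{i} \in \Oc$. Suppose $\varphi_{1} \in \Df$ and
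$f_{N}(x,0) \not\equiv 0$. Then they are analytically conjugated.
\end{pro}
\begin{proof}
Write $a_{i}=F_{i}b_{i}$, where $F_{i} \in R$ and $b_{i}$ has no fibered factor. Let $\hat{\rho}=(\hat{\rho}_{0},\hat{\psi})$ be a formal conjugation.
Comparing fibered factors in $a_{2} \circ \hat{\rho}=a_{1}\dx \hat{\rho}_{0}$, we find a unit $\hat{v} \in \hat{R}$ with
\[ F_{2} \circ \hat{\psi}=\hat{v}F_{1}, \qquad \hat{v}\, b_{2}(\hat{\rho}_{0},\hat{\psi})=b_{1} \dx \hat{\rho}_{0}. \]
By proposition \ref{pro:path} over $\Oc$, it suffices to find a fibered $\rho \in \diff{}$ such that $(a_{2} \circ \rho)/a_{1}$ is a unit and
\begin{equation}
\label{equ:goal}
\rho^{*}(dx/a_{2})-dx/a_{1} \in F_{1}^{-1}\Oc\,dx .
\end{equation}
If $b_{1}$ is a unit then so is $b_{2}$. In this case we apply Artin's theorem to $F_{2} \circ \psi=vF_{1}$ and take $\rho=(x,\psi)$.

Otherwise $b_{1}(x,0)$ has finite order $\nu \geq 1$. Let $\hat{T}=\sum_{i<3\nu} \hat{t}_{i}(y)x^{i}$ be the remainder of the Weierstrass division of
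$\hat{\rho}_{0}$ by $b_{1}^{3}$. The maps $(\hat{T},\hat{\psi})$ and $\hat{\rho}$ have the same linear part, and
\[ \hat{v}\, b_{2}(\hat{T},\hat{\psi})-b_{1}\dx \hat{T} \in (b_{1}^{2}). \]
Now regard $t=(t_{i})$, $\psi$ and $v$ as independent variables near $\hat{t}(0)$, $0$ and $\hat{v}(0)$, and put $T=\sum_{i<3\nu} t_{i}x^{i}$. The germ
$v\,b_{2}(T,\psi)-b_{1}\dx T$ is holomorphic in $(x,y,t,\psi,v)$. Divide it by $b_{1}^{2}$ with respect to $x$, and let
$\sum_{i<2\nu}\Phi_{i}(y,t,\psi,v)x^{i}$ be the remainder. By uniqueness of formal division, $(\hat{t}(y),\hat{\psi}(y),\hat{v}(y))$ solves the analytic system
\[ F_{2}(\psi)=vF_{1}(y), \qquad \Phi_{i}(y,t,\psi,v)=0 \quad (0 \leq i<2\nu). \]
The variable $x$ does not occur in this system. Artin's theorem gives a convergent solution with the same $1$-jet. Then $\rho=(T,\psi)$ is a fibered analytic
diffeomorphism, and $a_{2} \circ \rho=F_{1}b_{1}(\dx T+b_{1}e)$ for some $e \in \Oc$. The last factor is a unit. The left hand side of (\ref{equ:goal}) equals
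$-e\,dx/(F_{1}(\dx T+b_{1}e))$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:conv} (1)]
If $n \leq 1$ then $f_{N}(x,0) \not\equiv 0$, since $f_{N}$ has no fibered factor. In general let $\alpha_{i}$ be the up-diffeomorphism with dual form
$\omega_{\varphi_{i}}$. Let $H_{i}$ be a transformation, special with respect to $x \circ \varphi_{i}-x$, conjugating $\alpha_{i}$ and $\varphi_{i}$.
Proposition \ref{pro:an} gives an analytic $\sigma$ conjugating $\alpha_{1}$ and $\alpha_{2}$. We take
$\hat{\sigma}=H_{2} \circ (\sigma \circ H_{1}^{-1} \circ \sigma^{-1})$. It is special because $\sigma$ is fibered and maps the first fixed points ideal to the second.
\end{proof}

\subsection{A continuum of examples}
Let $n \geq 2$ and $q=y_{2}-xy_{1}$. For $s \in [0,1]$ define
\[ P_{s}=-\sum_{k \geq 1} (k!)^{s} \sum_{j=0}^{k} \frac{y_{1}^{k-j}y_{2}^{j}}{j!}, \qquad
Q_{s}=\sum_{k \geq 1} (k!)^{s} y_{1}^{k}, \qquad
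E_{s}=\sum_{k \geq 1} \sum_{j>k} \frac{(k!)^{s}}{j!}\, x^{j} y_{1}^{k}. \]
For $s=1$ these are essentially Gabrielov's series. The coefficients of $E_{s}$ are bounded by $1$, so $E_{s}$ converges. Substituting $y_{2}=xy_{1}$ we see that
\begin{equation}
\label{equ:gab}
P_{s}+Q_{s}e^{x} \equiv E_{s} \pmod{q}.
\end{equation}
Consider the following elements of ${\mathcal D}_{q}$:
\[ \varphi=\exp\bigl(q\,(1+y_{1}e^{x})\,\dx\bigr), \qquad
\varphi_{s}=\exp\bigl(q\,(1+y_{1}e^{x}+y_{1}E_{s})\,\dx\bigr). \]
Their residue functions along $q=0$ are $-1/\lambda$ and $-1/\lambda_{s}$, where
\[ \lambda=y_{1}+y_{1}^{2}e^{x}, \qquad \lambda_{s}=\lambda+y_{1}^{2}E_{s}. \]
Put $U_{s}=1+y_{1}P_{s}$ and $\ell_{s}=\log((1+Q_{s})/U_{s}^{2})$. Both series depend only on $(y_{1},y_{2})$. Define the fibered formal diffeomorphism
\[ \rho_{s}=\bigl(x+\ell_{s},\ y_{1}U_{s},\ (y_{2}+y_{1}\ell_{s})U_{s},\ y_{3},\hdots,y_{n}\bigr). \]
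Using (\ref{equ:gab}) we obtain
\begin{equation}
\label{equ:rho}
q \circ \rho_{s}=U_{s}\,q, \qquad
\lambda \circ \rho_{s}=y_{1}U_{s}+y_{1}^{2}(1+Q_{s})e^{x} \equiv \lambda_{s} \pmod{q}.
\end{equation}
The evil set of $q$ is empty. Hence $\varphi_{s}$ is formally conjugated to $\varphi$ by corollary \ref{cor:gen}.

The next lemma says that the first component of the action on the parameters is forced.

\begin{lem}
\label{lem:forced}
Let $\eta \in \diffh{}$ be fibered and preserve $(q)$. Suppose $\lambda \circ \eta \equiv \lambda$ modulo $q$. Then $y_{1} \circ \eta=y_{1}$ on
$y_{3}=\cdots=y_{n}=0$.
\end{lem}
\begin{proof}
Make the substitution $y=(u,xu,0,\hdots,0)$. It annihilates $q$ and is injective on $\C[[y_{1},y_{2}]]$. Let $\eta_{0},\eta_{1},\eta_{2} \in \C[[x,u]]$ be
the images of $x \circ \eta$, $y_{1} \circ \eta$ and $y_{2} \circ \eta$. Since $\eta$ is fibered, $\eta_{1}$ and $\eta_{2}$ belong to $u\,\C[x][[u]]$, and their
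coefficients of $u$ have degree at most $1$ in $x$. The hypotheses give
\[ \eta_{2}=\eta_{0}\eta_{1}, \qquad \eta_{1}+\eta_{1}^{2}e^{\eta_{0}}=u+u^{2}e^{x}. \]
The second equation implies $\eta_{1}=u+O(u^{2})$. Then the first one shows that $\eta_{0} \in \C[x][[u]]$ and, as $\eta_{0}(0,0)=0$, that
$\eta_{0}(x,0)=\mu x$ for some $\mu \in \C$. Thus
\[ (\eta_{1}-u)+e^{\mu x}\Lambda=u^{2}e^{x}, \qquad {\rm where} \quad \Lambda=u^{2}+O(u^{3}) \in \C[x][[u]]. \]
The coefficient of $u^{2}$ tells us that $e^{x}-e^{\mu x}$ is a polynomial, so $\mu=1$. The functions $1$ and $e^{x}$ are linearly independent over $\C[x]$.
Comparing the coefficients of each power of $u$, we get $\eta_{1}=u$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:conv} (2)]
We already know that all the $\varphi_{s}$ are formally conjugated. Let $\rho$ conjugate $\varphi_{t}$ and $\varphi_{s}$, and suppose that its action $\psi$ on the
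parameters converges. It is enough to prove $t \leq s$, because the same argument applies to $\rho^{-1}$.

The map $\rho$ preserves $(q)$, and $\lambda_{s} \circ \rho \equiv \lambda_{t}$ modulo $q$ by (\ref{equ:res}). By (\ref{equ:rho}), lemma \ref{lem:forced} applies to
$\eta=\rho_{s} \circ \rho \circ \rho_{t}^{-1}$. Since $\rho_{t}$ preserves $y_{3}=\cdots=y_{n}=0$, we obtain $(y_{1}U_{s}) \circ \psi=y_{1}U_{t}$ on this subspace.
Restricting to the $y_{1}$-axis and writing $\gamma(u)=\psi(u,0,\hdots,0)$, we get
\[ (y_{1}+y_{1}^{2}P_{s}) \circ \gamma(u) = u-\sum_{m \geq 1} (m!)^{t}u^{m+2}. \]
Choose $M$ such that the components of $\gamma$ are holomorphic and bounded by $1$ on $|u| \leq 1/M$. The homogeneous part of degree $k$ of $P_{s}$ is bounded by
$3(k!)^{s}$ on the unit polydisk. Only the parts with $k \leq m$ contribute to the coefficient of $u^{m+2}$. Cauchy's estimates give
\[ (m!)^{t} \leq \bigl(1+3m\,(m!)^{s}\bigr)M^{m+2} \qquad {\rm for \ all} \ m \geq 1. \]
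Hence $t \leq s$.
\end{proof}

A transformation $\hat{\sigma} \circ \sigma$ with $\sigma$ analytic and $\hat{\sigma}$ special has convergent action on the parameters. So no such transformation
conjugates two different members of the family $(\varphi_{s})$. In particular, for $n \geq 2$ a single formal class can contain a continuum of analytic classes of vector fields
$a(x,y)\dx$.

\end{document}
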